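\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\capa}{\mathrm{cap}_J}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The rate of exceptional times in the dynamical Erd\H os--R\'enyi graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

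\begin{document}

\begin{abstract}
We resample each edge of an Erd\H os--R\'enyi graph at rate $1$ and wait for an unusually large component. For every edge probability of order $1/n$, and every size that is unlikely at a fixed time, we show that the waiting time is asymptotically exponential and find its rate up to a factor $1+o(1)$. At criticality we obtain both tails of the largest component seen during $[0,1]$: for every $\beta>0$, it has at most $\beta n^{2/3}\log^{1/3}n$ vertices with probability $\exp(-(c_*+o(1))\beta^{1/2}n^{1/3-\beta^3/8}\log^{1/6}n)$, where $c_*$ is explicit.
\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\ER(n,p)$ for the random graph on $\{1,\dots,n\}$ whose edges are present independently with probability $p$, and $L_n$ for its largest component. When $p=c/n$, the size $|L_n|$ has order $\log n$ for $c<1$, order $n^{2/3}$ for $c=1$, and order $n$ for $c>1$.

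The dynamical graph $(G_t)_{t\ge0}$ starts from $\ER(n,p)$. Every pair of vertices has an independent rate $1$ Poisson clock, and at each ring the pair is redeclared an edge with probability $p$ and a non-edge otherwise. Let $L_n(t)$ be the largest component of $G_t$, and put
\[
L_n^*(T)=\sup_{t\in[0,T]}|L_n(t)|.
\]
For $p=1/n$, Roberts and \c Seng\"ul \cite{RS} proved that $\P(L^*_n(1)>\beta n^{2/3}\log^{1/3}n)$ tends to $1$ if $\beta<2/3^{2/3}$ and to $0$ if $\beta>2/3^{1/3}$. They conjectured that $2/3^{1/3}$ is the threshold. This was recently proved by Bhamidi, Budhiraja and Ray \cite{BBR}, and independently by Fernley, Kolesnik and Roberts \cite{FKR}. Our first result computes the probability below, at and above the threshold.

\begin{theorem}\label{thm:crit}
Let $p=1/n$. For every $\beta>0$, as $n\to\infty$,
\[
-\log\P\big(L_n^*(1)\le\beta n^{2/3}\log^{1/3}n\big)\sim c_*\,\beta^{1/2}\,n^{1/3-\beta^3/8}\log^{1/6}n,
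\]
where
\[
c_*=\frac{2\kappa_*}{3\sqrt{2\pi}},\qquad
\kappa_*=\exp\bigg(\frac1\pi\int_{-\infty}^\infty\log\Big(\sqrt{5+\sqrt{25+9x^2}}-3\Big)\frac{dx}{1+x^2}\bigg).
\]
\end{theorem}

This is a special case of a result for the whole sparse regime, all unlikely sizes, and arbitrarily long time intervals. Given a size $k\le n$, let $\tau=\inf\{t\ge0:|L_n(t)|\ge k\}$, and set
\[
q=1-p=e^{-\rho},\qquad \mu=\rho(n-k),\qquad \nu=\frac{\rho k}{e^{\rho k}-1},\qquad e^{-\theta}=\frac{\mu e^{-\mu}}{\nu e^{-\nu}}.
\]
Let $a_j(z)=j^{j-1}(ze^{-z})^j/j!$. When $\mu<\nu$, write $\zeta=e^{-\theta/2+iu}$ and define
\begin{equation}\label{eq:kappa}
\sigma(\zeta)=\sum_{j\ge1}a_j(\nu)|1-\zeta^j|^2,\qquad
\kappa=\exp\bigg(\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-|\zeta|^2}{|1-\zeta|^2}\log\sigma(\zeta)\,du\bigg).
\end{equation}
(If $k=n$ then $\zeta=0$ and $\kappa=\nu$.) Finally, put
\[
R=k\,\kappa\,\P(|L_n|\ge k).
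\]

\begin{theorem}\label{thm:main}
Suppose that $np$ is bounded away from $0$ and $\infty$, and that $k=k_n\le n$ satisfies $\P(|L_n|\ge k)\to0$. Then $\mu<\nu$ for large $n$, and $R\tau$ converges in distribution to an exponential random variable of mean $1$. Moreover, for any $T=T_n$ with $k\kappa T\to\infty$:
\begin{enumerate}[(i)]
\item $\P(L_n^*(T)\ge k)\sim1-e^{-RT}$;
\item $-\log\P(L_n^*(T)<k)\sim RT$, provided that either $R\to0$, or $p=1/n$ and $k/(n^{2/3}\log^{1/3}n)$ is bounded away from $0$.
\end{enumerate}
\end{theorem}

\subsection{Further discussion of the results}

Theorem \ref{thm:main} covers the subcritical and supercritical phases, the critical window, and the regimes between them. The probability $\P(|L_n|\ge k)$ may tend to zero arbitrarily slowly. The condition on $T$ says that $RT\gg\P(|L_n|\ge k)$, so that time $0$ makes a negligible contribution.

The rate can be made fully explicit. By \eqref{eq:HS}, \eqref{eq:pi} and Lemma \ref{lem:rare} below, if $k\gg n^{2/3}$ then
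\begin{equation}\label{eq:Rexplicit}
R\sim\frac{k\kappa(1-\nu)}{1-e^{-\theta}}\,\P\big(\mathrm{Bin}(n,1-q^k)=k\big).
\end{equation}
For $p=1/n$ and $n^{2/3}\ll k\ll n$, we show in Section \ref{sec:const} that this becomes
\begin{equation}\label{eq:Rcrit}
R\sim c_*\sqrt k\,e^{-n\Phi(k/n)},\qquad \Phi(x)=x\log\frac{x}{1-e^{-x}}+(1-x)\big(x+\log(1-x)\big)=\frac{x^3}8+O(x^4).
\end{equation}
For example, let $p=1/n$ and $n^{-1/3}\ll T\le e^{o(n)}$, and let $b$ be the largest root in $(0,n)$ of $c_*T\sqrt b\,e^{-n\Phi(b/n)}=1$. Then part (i) shows that $3b^2(L_n^*(T)-b)/(8n^2)$ has a standard Gumbel limit. The choice $T=n^\gamma$ corresponds to resampling at rate $n^\gamma$, about which a question was asked in \cite{RS}.

At $\beta=2/3^{1/3}$, Theorem \ref{thm:crit} shows that exceptional times exist with high probability. The arXiv statement of \cite[Theorem 1.1]{RS} assigns this endpoint to the other case, but the bound proved there tends to zero only for larger $\beta$.

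Two things are left open. We do not treat $np\to0$ or $np\to\infty$. Also, when $RT\to\infty$, we obtain the logarithmic asymptotics (ii) only under the stated conditions.

\subsection{Background}

Dynamical percolation goes back to H\"aggstr\"om, Peres and Steif \cite{HPS}. In the plane, the tail of the first exceptional time was studied by Hammond, Mossel and Pete \cite{HMP}. For the critical Erd\H os--R\'enyi graph, whose component sizes were described by Aldous \cite{A}, the natural time scale is $n^{-1/3}$. Rossignol \cite{Ro} found the scaling limit on this scale, and Lubetzky and Peled \cite{LP} proved decorrelation beyond it by conditioning on a subcritical \emph{common core}.

Both \cite{BBR} and \cite{FKR} combine the common core with estimates that are accurate up to factors $n^{o(1)}$. The second paper also finds the first-order behaviour of $L_n^*(n^\gamma)$, and the dimension of a limsup set of exceptional times. The sharpest earlier tail estimate that we know is \cite[Proposition 2.1]{BBR}: for $p=1/n$ and $n^{2/3}\ll k\ll n^{3/4}$, it bounds $\P(L_n^*(1)\ge k)$ from above by the expression in \eqref{eq:Rcrit}, with $e$ in place of $\kappa_*$.

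Our $\kappa$ is an analogue of Pickands' constant \cite{Pi}, and the form of $R$ is the one suggested by the Poisson clumping heuristic \cite{A2}. The variational framework that we use is standard in the theory of metastability \cite{BdH}.

\subsection{Proof ideas}

A component of size about $k$ absorbs trees of size $j$ at rate about $ka_j(\mu)$, and loses them at rate about $ka_j(\nu)$. Its size therefore resembles a random walk with negative drift. The rate $R$ is the capacity of a half-line for this walk, which Szeg\H o's theorem evaluates.

We compare Dirichlet forms rather than trajectories. This lets us treat all regimes together, although the walk may be discrete, Brownian or tempered stable on the relevant scale. The upper bound on the rate needs only a test function. For the lower bound, we follow the walk down to a size that is far more likely than $k$, and then show that from this size the graph forgets its past before it can return to $k$. The second step uses the common core of \cite{LP}. We need it with error $1+o(1)$, which we obtain by coupling the explorations built on two independent cores.

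The lower tail in Theorem \ref{thm:crit} does not follow from convergence in distribution, because the probability is stretched-exponentially small. We must show that conditioning on a long absence of exceptional times does not lower their rate. For this we adapt the correlation argument behind Janson's inequality \cite{BS} to the principal eigenfunction.

\subsection*{Conventions}
We work under the hypotheses of Theorem \ref{thm:main}. By passing to subsequences we may assume that either $\mu$ is bounded away from $0$, which we call the \emph{main case}, or $\mu\to0$. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the bounds on $np$ and on the lower bound for $\mu$. Other dependence is shown by subscripts. We write $A_x=\{|L_n|\ge x\}$.

\section{Dirichlet forms and capacities}

\subsection{Definitions and first results}

We identify a graph with its edge set $\omega$, and average functions of $\omega$ under $\ER(n,p)$. Let $\cL$ and $P_t$ be the generator and semigroup of the dynamics. Put $D_ef(\omega)=f(\omega\cup e)-f(\omega\setminus e)$ and
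\[
\cE(f,g)=-\E[f\,\cL g]=pq\sum_e\E[D_ef\,D_eg].
\]
The Efron--Stein inequality gives $\Var f\le\cE(f,f)$. For $s>0$, the function $h(\omega)=\E[e^{-s\tau}\mid G_0=\omega]$ equals $1$ on $A_k$ and satisfies $(s-\cL)h=0$ elsewhere. Hence
\begin{equation}\label{eq:dir}
s\E h=\cE(h,h)+s\E h^2=\min\{\cE(f,f)+s\E f^2:\ f=1\text{ on }A_k\}.
\end{equation}
By reversibility, $t\mapsto\P(\tau>t)$ is a positive combination of decreasing exponentials (see \cite{AB}). It is therefore log-convex, and at most $e^{-\lambda t}$, where $\lambda$ is the smallest eigenvalue of $-\cL$ with killing on $A_k$.

\subsection{The capacity of a half-line}\label{sec:walk}

In this subsection $\mu<\nu<1$ and $\mu$ is bounded away from $0$. Let $I(z)=z-1-\log z$ and $\eps=1-\mu$. Then
\[
\theta=I(\mu)-I(\nu)\asymp\eps(\nu-\mu)\le\eps^2,\qquad a_j(z)=a_j(1)e^{-jI(z)}\asymp j^{-3/2}e^{-jI(z)} .
\]
Recall that $\sum_ja_j(z)=z$ for $z\in[0,1]$. Since each $a_j$ is increasing on $[0,1]$, every partial sum of this series is $1$-Lipschitz there.

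For $M\ge1$ let $J=\lceil M/\eps^2\rceil$. Define $\sigma_J$ and $\kappa_J$ as in \eqref{eq:kappa}, keeping only the terms $j\le J$.

\begin{lemma}\label{lem:symbol}
For fixed $c>0$ and all $w\ge c\theta$,
\begin{equation}\label{eq:tail}
\sum_{j>J}j^{-3/2}e^{-cj(1-\nu)^2}(1\wedge jw)^2\lesssim_c M^{-1/2}\eps\,(1\wedge w/\eps^2)^2 .
\end{equation}
Moreover $\theta^2/\eps^3\lesssim\sigma(\zeta)\lesssim|1-\zeta|^2/\eps^3$, and
\[
\kappa_J\le\kappa\le(1+CM^{-1/2})\kappa_J,\qquad\kappa\asymp\theta^2/\eps^3 .
\]
\end{lemma}

\begin{proof}
The sum in \eqref{eq:tail} is $O(M^{-1/2}\eps)$. This is enough if $1-\nu\le\eps/2$, since then $\theta\asymp\eps^2$. Otherwise the sum is also at most $w^2\sum_{j>J}j^{1/2}e^{-cj\eps^2/4}\lesssim M^{-1/2}w^2/\eps^3$.

Take $w=|1-\zeta|\gtrsim\theta$. We have $|1-\zeta^j|\le2\wedge jw$ for all $j$, and $|1-\zeta^j|\gtrsim jw$ for $j\le1\vee c/w$ if $c$ is small. Using those terms of the latter kind with $j\le\eps^{-2}$ gives $\sigma_J\gtrsim\eps(1\wedge w/\eps^2)^2$. So $\sigma\le(1+CM^{-1/2})\sigma_J$ by \eqref{eq:tail}. With $M=1$ this yields $\sigma\lesssim w^2/\eps^3$. The bounds on $\kappa$ follow, because the Poisson kernel in \eqref{eq:kappa} has total mass $1$ and integrates $\log|1-\zeta|$ to $\log(1-e^{-\theta})$.
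\end{proof}

Consider the random walk on $\mathbb Z$ with generator
\[
\cG f(x)=\sum_{j\le J}\Big(a_j(\mu)\big(f(x+j)-f(x)\big)+a_j(\nu)\big(f(x-j)-f(x)\big)\Big).
\]
Since $a_j(\mu)=e^{-\theta j}a_j(\nu)$, the measure $e^{-\theta x}$ is reversible and the function $e^{\theta x}$ is harmonic. Let $S$ be the all-time maximum of the walk started from $0$, and let
\[
\psi(x)=\P(S\ge-x)\le e^{\theta x}.
\]
This is the probability of reaching $[0,\infty)$ from $x$. Thus $-\cG\psi$ is non-negative and supported on $[0,J)$.

\begin{lemma}\label{lem:cap}
With $\capa=\kappa_J/(1-e^{-\theta})$, we have
\[
-\sum_xe^{-\theta x}\cG\psi(x)=\sum_x\sum_{j\le J}e^{-\theta x}a_j(\nu)\big(\psi(x)-\psi(x-j)\big)^2=\capa .
\]
\end{lemma}

\begin{proof}
The first equality is summation by parts. As $\psi$ is harmonic on $x<0$, it minimises the middle expression among $f\in\ell^2(e^{-\theta x})$ with $f=1$ on $[0,\infty)$. Put $r=e^{-\theta/2}$. The formula $g(z)=\sum_{j\ge0}(f(-j)-f(-j-1))(z/r)^j$ maps these $f$ bijectively to the functions in the Hardy space $H^2$ with $g(r)=1$. By Parseval's identity, the energy of $f$ is
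\[
\frac1{2\pi}\int_{-\pi}^\pi w(u)|g(e^{iu})|^2\,du,\qquad w(u)=\frac{\sigma_J(\zeta)}{|1-\zeta|^2}.
\]
Szeg\H o's theorem \cite{GS} states that, for a positive continuous weight $w$, the minimum over such $g$ is $1-r^2$ times the exponential of the Poisson integral of $\log w$ at $r$. Here this is $(1-r^2)\kappa_J/(1-r^2)^2$.
\end{proof}

\section{Component sizes and bridges}

Write $\mu_x,\nu_x,\theta_x$ for $\mu,\nu,\theta$ with $x$ in place of $k$. We consider only $x\le2n$, so $\rho x$ is bounded. Note that $1-\nu_x\asymp\rho x$ and $-\rho/2\le d\nu_x/dx\le0$.

\subsection{Connected graphs}

Let $f_y(u)=ye^{-yu}/(1-e^{-y})$ on $[0,1)$. Let $B(x,y)$ be the probability that the order statistics of $x-1$ independent samples from $f_y$ satisfy $U_{(i)}\le i/x$ for all $i$. We use two facts from van der Hofstad and Spencer \cite[Theorems 1.1--1.4]{HS}. First, by breadth-first search, $\ER(x,p)$ is connected with probability
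\begin{equation}\label{eq:cx}
c_x=(1-e^{-\rho x})^{x-1}B(x,\rho x).
\end{equation}
Second,
\begin{equation}\label{eq:HS}
B(x,\rho x)\sim(1-e^{-\rho x})(1-\nu_x)\qquad\text{if }\rho x^{3/2}\to\infty\text{ and }\rho x=O(1).
\end{equation}
Put $\Xi_x=xB(x,\rho x)$.

\begin{lemma}\label{lem:Xi}
The quantity $xB(x,y)$ is non-decreasing in both $x$ and $y$, so $\Xi_x$ is non-decreasing. Also $\Xi_x\asymp1+\rho^2x^3$ and $1\le\Xi_x\le\exp(C\rho x^{3/2})$.
\end{lemma}

\begin{proof}
Monotonicity in $y$ is stochastic domination. Let $\xi_1,\xi_2,\dots$ be independent and uniform on $\mathbb R/\mathbb Z$, and let $\Pi_{x,y}(u)=\prod_{i\le x}f_y(\{\xi_i-u\})$, where braces denote the fractional part. As $u$ increases, $\log\Pi_{x,y}$ grows at rate $xy$ and drops by $y$ just after each $\xi_i$. Its maximum is at $\xi_1$ exactly when the other points, seen from $\xi_1$, satisfy the inequalities defining $B$. Hence
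\begin{equation}\label{eq:max}
\E\max_u\Pi_{x,y}(u)=f_y(0)\,xB(x,y).
\end{equation}
For each $u$, $\Pi_{x,y}(u)$ is a martingale in $x$, so \eqref{eq:max} is non-decreasing in $x$. In particular $\Xi_x\ge\Xi_1=1$.

Next, $\log\Pi_{x,y}(u)\le y\sum_i(\frac12-\{\xi_i-u\})$. This is at most $2xy$ times the Kolmogorov distance between the empirical and uniform laws. The Dvoretzky--Kiefer--Wolfowitz inequality therefore gives $\Xi_x=1+O(\rho x^{3/2})$ when $\rho x^{3/2}$ is bounded. For large $\rho x^{3/2}$, use \eqref{eq:HS}.
\end{proof}

Let $\E_x$ refer to $\ER(x,p)$ conditioned to be connected. Let $D_j$ be the number of its bridges whose smaller side has $j$ vertices. Put $D_{\ge i}=\sum_{j\ge i}D_j$, $a_{\ge i}=\sum_{j\ge i}a_j$ and $\ell_x=\sqrt x\wedge(1-\nu_x)^{-1}$.

\begin{lemma}\label{lem:bridge}
For $1\le i,j\le x/2$:
\begin{enumerate}[(a)]
\item $\displaystyle\E_xD_j\le\frac{\Xi_{x-j}}{\Xi_x}\Big(xa_j(\nu_x)+Cj^{-1/2}e^{-cj(1-\nu_x)^2}\Big)\lesssim xj^{-3/2}e^{-cj(1-\nu_x)^2}$;
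\item $\sum_{l\ge1}|\E_xD_l-xa_l(\nu_x)|\lesssim\ell_x$;
\item $0\le\log(\Xi_x/\Xi_{x-i})\lesssim\sqrt{i/x}$;
\item $\Var_x(D_{\ge i})\lesssim x\ell_x\,i^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $y=\rho x$ and $\chi(x)=(x-1)\log\frac{\sinh(\rho x/2)}{\rho x/2}$. Then \eqref{eq:cx} reads
\begin{equation}\label{eq:cx2}
c_x=\Xi_x\,x^{x-2}\rho^{x-1}e^{-\rho x(x-1)/2+\chi(x)} .
\end{equation}
The expected number of pairs consisting of a bridge and a side of it with $j$ vertices is
\[
b_j(x)=\binom xjj(x-j)(e^\rho-1)e^{-\rho j(x-j)}\frac{c_jc_{x-j}}{c_x}.
\]
For $j\le x/2$, \eqref{eq:cx2} and Stirling's formula give
\[
\E_xD_j\le b_j(x)\le\frac{\Xi_{x-j}}{\Xi_x}\,xa_j(1)e^{-X_j},\qquad X_j=\chi(x)-\chi(x-j)-\chi(j)-\log\Xi_j-Cj/x .
\]
Differentiation shows that $\chi'(u)=I(\nu_u)+O(\rho)$ and $\frac d{du}I(\nu_u)\asymp\rho^2u$. Also $\log\Xi_j\lesssim(j/x)y\sqrt j$. Writing the first three terms of $X_j$ as $\int_0^j(\chi'(x-u)-\chi'(u))\,du$, we obtain
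\[
X_j\ge cjy^2-C\qquad\text{and}\qquad X_j\ge jI(\nu_x)-C(j/x)(1+jy^2).
\]
Thus $e^{-X_j}-e^{-jI(\nu_x)}\lesssim(j/x)(1+jy^2)e^{-cjy^2}$, which gives (a).

(b) Russo's formula gives $\partial_\rho\log c_x=\E_xD_{\ge1}/(e^\rho-1)$. By \eqref{eq:cx} and the monotonicity of $B$ in $y$,
\begin{equation}\label{eq:russo}
\E_xD_{\ge1}\ge(x-1)\nu_x\ge x\sum_la_l(\nu_x)-1 .
\end{equation}
By (a), the positive parts of $\E_xD_l-xa_l(\nu_x)$ sum to $O(\ell_x)$. By \eqref{eq:russo}, so do the negative parts.

(c) Summing (a) and using \eqref{eq:russo} gives $x(1-\Xi_{x-i}/\Xi_x)a_{\ge i}(\nu_x)\lesssim\ell_x$. If $i\lesssim\ell_x^2$ then $a_{\ge i}(\nu_x)\gtrsim i^{-1/2}$. As $\Xi_{x-i}\asymp\Xi_x$, we get $\log(\Xi_x/\Xi_{x-i})\lesssim\ell_x\sqrt i/x\le\sqrt{i/x}$. For larger $i$, taking $O(i/\ell_x^2)$ steps of length at most $\ell_x^2$ gives the bound $O(i/x)$.

(d) Two distinct bridges cut the graph into a middle part and two outer parts. Both are counted by $D_{\ge i}$ exactly when both outer parts have at least $i$ vertices. Given the first bridge and its outer part, the rest is a connected Erd\H os--R\'enyi graph with a uniform attachment point. Therefore
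\[
\E_x[D_{\ge i}(D_{\ge i}-1)]=\sum_{j=i}^{x-i}b_j(x)\sum_{l=i}^{x-j-1}b_l(x-j)\Big(1-\frac l{x-j}\Big).
\]
In the inner sum, pair $l$ with $x-j-l$. The paired terms give $\E_{x-j}D_{\ge i}$, and by (a) the others give $O(\sqrt i)$. Now pair $j$ with $x-j$ and use (b):
\[
\E_xD_{\ge i}^2\le\sum_{i\le j\le x/2}\E_xD_j\,\Big((x-j)a_{\ge i}(\nu_{x-j})+ja_{\ge i}(\nu_j)+C(\ell_x+\sqrt j)\Big).
\]
Since $a_{\ge i}$ is $1$-Lipschitz, the bracket is at most $\E_xD_{\ge i}+C(\ell_x+\sqrt j+jy)$. The claim follows from (a), because $(\sqrt j+jy)e^{-cjy^2}\lesssim\ell_x$.
\end{proof}

\subsection{Large components}

In $\ER(n,p)$, let $n_x$ and $N_x$ count the components of size exactly $x$ and at least $x$, respectively. By \eqref{eq:cx},
\begin{equation}\label{eq:pi}
\pi_x:=\E n_x=\binom nxc_xe^{-\rho x(n-x)}=\frac{\Xi_x}{x(1-e^{-\rho x})}\,\P\big(\mathrm{Bin}(n,1-e^{-\rho x})=x\big),
\end{equation}
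and consequently
\begin{equation}\label{eq:ratio}
\frac{\pi_{x+1}}{\pi_x}=e^{-\theta_x+O(1/x)}\,\frac{\Xi_{x+1}}{\Xi_x}.
\end{equation}
From now on $\P_x$ and $\E_x$ refer to $\ER(n,p)$ conditioned on a uniformly chosen set of $x$ vertices being a component. The rest of the graph is then an independent $\ER(n-x,p)$.

If $g\ge0$ and $g(x)/x$ is non-decreasing, then $\E\sum_\C g(|\C|)$, where the sum is over components, increases with the number of vertices. This gives the standard inequality (compare \cite{JL})
\begin{equation}\label{eq:neg}
\E\sum_{\C^1,\dots,\C^r\text{ distinct}}\ \prod_{i\le r}g(|\C^i|)\le\Big(\E\sum_\C g(|\C|)\Big)^r .
\end{equation}

Our large parameter will be $K=k(\nu-\mu)^2$. We also put
\[
\Gamma=\eps\sqrt k,\qquad z=\rho k^{3/2},\qquad\cW=\{x\in\mathbb Z:|x-k|\le K^{1/4}/\theta\}.
\]
When $\mu<\nu$ and $\mu$ is bounded away from $0$, we have
\begin{equation}\label{eq:scales}
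k/n\lesssim\eps,\qquad\theta\asymp\eps\sqrt{K/k},\qquad\sqrt K\le\Gamma\lesssim\sqrt K+z,\qquad\theta k\asymp\Gamma\sqrt K .
\end{equation}

\begin{lemma}\label{lem:static}
Suppose only that $\mu$ is bounded away from $0$ and $\sqrt k(\nu-\mu)\to\infty$. Then, uniformly for $x,x'\in\cW$:
\begin{enumerate}[(a)]
\item $\log(\pi_x/\pi_{x'})=-\theta(x-x')(1+O(K^{-3/4}))+O(\sqrt{|x-x'|/k})$, so $\pi_x\sim\pi_ke^{-\theta(x-k)}$;
\item $\pi_{x+i}\lesssim\pi_xe^{-\theta i/2}$ for all $i\ge0$, and $\E N_x\sim\pi_x/(1-e^{-\theta})$;
\item $\E[N_x(N_x-1)]\le(1+o(1))(\E N_x)^2$;
\item $\E N_k\ge e^{-CK}(1+1/z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The window $\cW$ has width $o(k)$, and on it $|d\theta_x/dx|\lesssim\rho\eps\lesssim\theta^2/K$. So (a) follows from \eqref{eq:ratio} and Lemma \ref{lem:bridge}(c). For $x\ge k$ we have $\mu_x<\nu_x$, and hence $d\theta_x/dx>0$. Also $\Xi_{x+i}/\Xi_x\lesssim(1+i/x)^3$ and $\theta k\to\infty$. These facts and \eqref{eq:ratio} give (b). Part (c) is \eqref{eq:neg} with $g(y)=y\1_{\{y\ge x\}}$, since $\sum_{y\ge x}y\pi_y\sim x\E N_x$.

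For (d), put $b=1-e^{-\rho k}$, so that $k-nb=b(\nu-\mu)/\rho$. By Stirling's formula,
\[
\P(\mathrm{Bin}(n,b)=k)\gtrsim k^{-1/2}\exp\Big(-\frac{(k-nb)^2}{nb(1-b)}\Big)\ge k^{-1/2}e^{-CK}.
\]
Thus $\E N_k\gtrsim e^{-CK}(1+z^2)/(z\theta k)$, and $\theta k\lesssim K(1+z)$ by \eqref{eq:scales}.
\end{proof}

\begin{lemma}\label{lem:rare}
If $\P(A_k)\to0$, then $\sqrt k(\nu-\mu)\to\infty$ and $\P(A_k)\sim\E N_k\sim\pi_k/(1-e^{-\theta})$.
\end{lemma}

\begin{proof}
We have $k\to\infty$, since the maximum degree tends to infinity in probability. Suppose that $\sqrt k(\nu-\mu)$ is bounded above along a subsequence. Choose $b\to\infty$ with $b^2=o(k\wedge\log(1/\P(A_k)))$. The function $\nu_x-\mu_x$ has derivative in $[\rho/2,\rho]$, and is at least $c$ at $x=n$. So the first integer $k'>k$ with $\sqrt{k'}(\nu_{k'}-\mu_{k'})\ge b$ exists, this expression is at most $2b$, and $\mu_{k'}$ is bounded away from $0$. Lemma \ref{lem:static}(c,d) at $k'$ and the second moment method give $\P(A_k)\ge\P(A_{k'})\ge e^{-Cb^2}$, a contradiction.

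In the main case, Lemma \ref{lem:static}(c) now forces $\E N_k\to0$ and $\P(A_k)\sim\E N_k$. If $\mu\to0$, then $N_k\le1$, and by \eqref{eq:ratio}
\begin{equation}\label{eq:steep}
\pi_{x+1}/\pi_x\to0\quad\text{uniformly for }k-2\log n\le x<n.\qedhere
\end{equation}
\end{proof}

For the rest of this section we are in the main case. With $v=k\theta/\eps^3\asymp\sqrt{Kk}/\eps^2$, Lemmas \ref{lem:symbol} and \ref{lem:rare} give
\begin{equation}\label{eq:Rorder}
R=\big(1+O(M^{-1/2})+o(1)\big)\,k\pi_k\capa\asymp v\pi_k\asymp\frac K\eps\,\P(A_k).
\end{equation}

Fix $M$, and note that $J\lesssim M/\theta=o(k)$. Under $\P_x$, the distinguished component loses and gains pieces with size in $[i,J]$ at the respective rates
\[
\mathsf d_i=q\sum_{j=i}^JD_j,\qquad\mathsf u_i=px\sum_{j=i}^Jjn_j .
\]
The next lemma compares these with the rates of the walk. Write $\alpha_i=\sum_{j=i}^Ja_j$.

\begin{lemma}\label{lem:rates}
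Uniformly for $x\in\cW$ and $j\le J$, we have $\E_xD_j\le(1+o(1))ka_j(\nu)$ and
\[
\sum_{i\le J}\E_x\Big[|\mathsf d_i-k\alpha_i(\nu)|+|\mathsf u_i-k\alpha_i(\mu)|\Big]\lesssim_MvK^{-1/4}.
\]
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:bridge}(a), since $J|I(\nu_x)-I(\nu)|\lesssim J\rho\eps|x-k|\to0$. For the second, we show that each source of error is $O_M(K^{1/4}\sqrt k)$ on average over $i\le J$.

Replacing $k\alpha_i(\nu)$ by $x\alpha_i(\nu_x)$, or $k\alpha_i(\mu)$ by $x\alpha_i(\mu_x)$, costs $O(|x-k|(i^{-1/2}+\rho k))$. On average this is $O(\eps|x-k|)=O(\sqrt k)$.

By Lemma \ref{lem:bridge}(b), $\E_x\mathsf d_i=x\alpha_i(\nu_x)+O(\sqrt k)$. By Lemma \ref{lem:bridge}(d), the standard deviation of $\mathsf d_i$ is $O(\sqrt{k\ell_k\eps})$ on average. Moreover $\ell_k\eps=\ell_k(\nu-\mu)+\ell_k(1-\nu)\le\sqrt K+1$.

By \eqref{eq:neg}, the number of vertices of $\ER(n-x,p)$ in components of size at least $i$ has variance at most $\E\sum_\C|\C|^2\lesssim n/\eps$. So $\mathsf u_i$ has standard deviation $O(k/\sqrt{n\eps})=O(\sqrt k)$. Finally, \eqref{eq:cx2} gives
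\[
\rho j\,\E_xn_j=a_j(\mu_x)\,\Xi_j\,e^{\rho j(j+1)/2+\chi(j)}\prod_{l<j}\Big(1-\frac l{n-x}\Big)=a_j(\mu_x)\big(1+O_M(\rho j^{3/2})\big),
\]
because $\eps j^2\lesssim_Mj^{3/2}$ and $\rho J^{3/2}\to0$. Hence $\E_x\mathsf u_i-x\alpha_i(\mu_x)=O_M(k\rho J)=O_M(\sqrt k)$.
\end{proof}

\subsection{Marked components}

For a positive integer $a$, mark each vertex independently with probability $1-e^{-\rho a}$. Let $Y_a$ be the total size of the components that contain a mark. This is a smoothed version of $|L_n|$.

\begin{lemma}\label{lem:mark}
Uniformly for $1\le a\le2\sqrt k/K$ and $x\in\cW$,
\[
\P(Y_a\ge x)\le(1+o(1))(1\wedge a\rho k)\,\E N_x .
\]
\end{lemma}

\begin{proof}
Regard the marks as edges to $a$ extra vertices, and start a breadth-first search from these. With $y'=y+a$, we get as in \eqref{eq:cx} that
\[
\P(Y_a=y)=\binom nye^{-\rho y'(n-y)}(1-e^{-\rho y'})^yB'.
\]
Here $B'$ is the probability that, for $y$ independent samples $U_j$ from $f_{\rho y'}$, the $i$th smallest of the numbers $y'(1-U_j)$ is at least $i$ for every $i$. By concavity of $\log(1-e^{-u})$,
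\begin{equation}\label{eq:mark}
\P(Y_a=y)\le\pi_y\,e^{a(\nu_y-\mu_y)}\cdot\frac{y(1-e^{-\rho y})B'}{\Xi_y}.
\end{equation}

We use Tak\'acs's cycle lemma \cite{T}. Given $y$ points on a circle of length $y''\ge y$, call a position good if, for every $i\le y$, the $i$th point before it is at distance at least $i$. The lemma says that the good positions have total length $y''-y$. Since $B'=\E\int\Pi_{y,\rho y'}(u)\1_{\{u\text{ good}\}}\,du$, where goodness refers to the circle scaled to length $y'$, \eqref{eq:max} and Lemma \ref{lem:Xi} give
\[
B'\le\frac a{y'}f_{\rho y'}(0)\,\Xi_{y'}=\frac{a\rho\,\Xi_{y'}}{1-e^{-\rho y'}} .
\]
So the last factor in \eqref{eq:mark} is at most $(1+o(1))a\rho y$, uniformly for $y\ge x$.

Also $f_{\rho y'}\ge\nu_{y'}$, so $y'(1-U_j)$ is stochastically smaller than a uniform variable on $[0,y'/\nu_{y'}]$. The cycle lemma then gives $B'\le1-y\nu_{y'}/y'\le1-\nu_y+O(a/y)$. If $a\rho k\ge1$, then $z\ge K/2\to\infty$, and \eqref{eq:HS} shows that the last factor in \eqref{eq:mark} is at most $1+o(1)$.

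Finally, $a(\nu_y-\mu_y)\le2K^{-1/2}+a\rho|y-k|$ and $a\rho=o(\theta)$. Summing \eqref{eq:mark} over $y\ge x$ with Lemma \ref{lem:static}(b) completes the proof.
\end{proof}

\section{A lower bound on the rate}

In this section we prove the following inequality.

\begin{proposition}\label{prop:lower}
Let $h$ take values in $[0,1]$, with $\cE(h,h)=O(R)$ and $h=1$ on $A_k$. Then
\[
\cE(h,h)\ge R\big((1-\E h)^2-o(1)\big).
\]
In the main case, the condition $h=1$ on $A_k$ may be weakened to $\E[1-h\mid A_k]\to0$.
\end{proposition}

We assume the main case until Section \ref{sec:mu0}.

\subsection{Long times: conditioning on a core}

Let $t=K^{20}\eps$, and suppose for now that $t\le1/2$. Since $n\rho=1+O(\eps)$, we have $\rho_1:=\rho-(1-t)/n\asymp t/n$. Generate $\ER(n,p)$ as the union of a core $H\sim\ER(n,1-e^{-(1-t)/n})$ and an independent sprinkling $\ER(n,1-e^{-\rho_1})$. We call the components of $H$ \emph{clusters}.

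\begin{lemma}\label{lem:core}
Suppose that $k-K^{1/4}/(2\theta)\le x\le k$ and $\E N_x\to0$. Then, outside an event of probability $O(e^{-K^2})$,
\[
\P(A_x\mid H)\le(1+o(1))\P(A_x).
\]
Consequently $\E|\P(A_x\mid H)-\P(A_x)|=o(\P(A_x))$.
\end{lemma}

\begin{proof}
The second claim follows from the first, since $\P(A_x)\ge e^{-CK}$. We prove the first by comparing $H$ with an independent copy $H'$.

\emph{Good cores.} Let $w_1\ge w_2\ge\cdots$ and $w_1'\ge w_2'\ge\cdots$ be the cluster sizes of $H$ and $H'$, padded with zeros. Domination by a Poisson$(1-t)$ branching process gives
\begin{equation}\label{eq:lambda}
\lambda_j:=\E N_j(H)\lesssim nj^{-3/2}e^{-t^2j/2}.
\end{equation}
Keep the edge probability of $H$ fixed and increase the number of vertices from $m-1$ to $m\le n$. The expected number of clusters of size $w<m$ is multiplied by $\frac m{m-w}e^{-w(1-t)/n}\ge1$. Hence the $r$th factorial moment of $N_j(H)$ is at most $\lambda_j^r$. This implies $\Var N_j(H)\le\lambda_j$ and, for integers $r\ge2$,
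\[
\|(N_j(H)-\lambda_j)_+\|_r\lesssim r\big(\lambda_j^{1/2}+\lambda_j^{1/r}\big).
\]
Indeed, $\E\exp((N_j-\lambda_j)/\sqrt{\lambda_j})\le e$ if $\lambda_j\ge1$, and $\E N_j^r\le r^r\lambda_j$ otherwise. Summing with \eqref{eq:lambda}, and using $nt^3\to\infty$,
\[
\Big\|\sum_jj(N_j(H)-\lambda_j)_+\Big\|_r\lesssim r^3\sqrt n\,t^{-5/2},\qquad\E\sum_jj|N_j(H')-\lambda_j|\lesssim\sqrt n\,t^{-5/2}.
\]
Call $H$ good if the first sum is at most $CK^6\sqrt n\,t^{-5/2}$ and $w_1\le w_*:=2t^{-2}(\log(nt^3)+K^2)$. Taking $r=\lceil K^2\rceil$, we see that $H$ is good with probability $1-O(e^{-K^2})$. Call $H'$ good if the second sum is at most $K\sqrt n\,t^{-5/2}$, which has probability $1-o(1)$. If both are good, then
\begin{equation}\label{eq:match}
\sum_i(w_i^2-w_i'^2)_+=\sum_j(2j-1)\big(N_j(H)-N_j(H')\big)_+\lesssim K^6\sqrt n\,t^{-5/2}.
\end{equation}

\emph{Choice of marks.} Take $a=\lceil\sqrt k/K\rceil$ if $z\ge K^{3/2}$, and $a=\lceil\sqrt k/K^2\rceil$ otherwise. Note that $\sqrt k=\Gamma/\eps\ge K^{20}$, so $a\to\infty$. In the first case $a\rho k\to\infty$, and in the second $a\rho k\to0$. With Lemma \ref{lem:static}(d), this gives
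\begin{equation}\label{eq:a}
1-e^{-a\rho x}\sim1\wedge a\rho k,\qquad(1\wedge a\rho k)\,\P(A_x)\ge e^{-CK}.
\end{equation}
Put $s_0=a\rho/\rho_1$, $\Delta=\lceil s_0/K\rceil$ and $a'=a+\lceil2\Delta\rho_1/\rho\rceil$. By \eqref{eq:scales},
\[
s_0\le k,\qquad\Delta\gtrsim\sqrt k/(K^3t),\qquad\theta\Delta\to0,\qquad a'\sim a .
\]

\emph{Coupling the explorations.} We use the exponential clocks of Sellke \cite{Se} and Limic \cite{Li}. Let $E_i$ be independent standard exponential variables, and set
\[
W(s)=\sum_iw_i\1_{\{E_i\le\rho_1w_is\}},\qquad W'(s)=\sum_iw_i'\1_{\{E_i\le\rho_1w_i's\}}.
\]
Start from the marked clusters and reveal the sprinkled edges one vertex at a time. This shows that, given $H$, the variable $Y_a$ has the law of the least integer $j\ge0$ with $W(s_0+j)\le j$.

Fix good $H,H'$ and $s\le2k$. The positive parts of the summands of $W(s)-W'(s)$ are independent and at most $w_*$. By \eqref{eq:match}, their total mean is at most
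\[
\rho_1s\sum_i(w_i^2-w_i'^2)_+\lesssim K^6\frac{\sqrt k}t\Big(\frac k{nt}\Big)^{1/2}\lesssim\frac{\sqrt k}{K^4t}=o(\Delta).
\]
So $\P(W(s)-W'(s)\ge\Delta)\le e^{-\Delta/(2w_*)}$ by Chernoff's bound. Now $nt^3\asymp K^{60}\Gamma^3/z$, and $1/z\le e^{CK}$ by Lemma \ref{lem:static}(d). Therefore $\Delta/w_*\gtrsim K^{15}\Gamma^{1/2}$. There are $O(K^{23}\Gamma)$ points $s=s_0+r\Delta$ with $r$ an integer and $0\le r\Delta<x$. With probability at least $1-e^{-K^2}$, we thus have $W'\ge W-\Delta$ at all of them.

On this event, suppose that $W(s_0+j)>j$ for all $j<x$. For $j<x-2\Delta$, take $r=\lfloor j/\Delta\rfloor+2$. Then $W'(s_0+2\Delta+j)\ge W'(s_0+r\Delta)>(r-1)\Delta>j$. It follows that
\[
(1-e^{-a\rho x})\P(A_x\mid H)\le\P(Y_a\ge x\mid H)\le\P(Y_{a'}\ge x-2\Delta\mid H')+e^{-K^2},
\]
where the last probability refers to the graph with core $H'$. Average over good $H'$ and apply Lemma \ref{lem:mark}. Since $\E N_{x-2\Delta}\sim\E N_x\sim\P(A_x)$, the result follows from \eqref{eq:a}.
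\end{proof}

We now choose how far below $k$ to go, and no longer assume $t\le1/2$. Let $\Lambda=\log^2K$ if $\P(A_k)\ge\exp(-\frac14\log^2K)$, and $\Lambda=\log^{3/2}K$ otherwise. Put $m=\lceil\Lambda/\theta\rceil$.

\begin{lemma}\label{lem:cov}
If $0\le h\le1$ and $\cE(h,h)=O(R)$, then $\Cov(h,N_x)=o(\E N_x)$ uniformly for $k-2m\le x\le k-m/2$.
\end{lemma}

\begin{proof}
We have $e^{\Lambda/2}\lesssim\E N_x/\P(A_k)\lesssim e^{2\Lambda}$. With the first choice of $\Lambda$, $\E N_x\to\infty$. Then $\Var N_x=o((\E N_x)^2)$ by Lemma \ref{lem:static}(c), and we are done.

With the second choice, $\E N_x\to0$, so we may replace $N_x$ by $\1_{A_x}$. If $t\le1/2$, the Efron--Stein inequality for the sprinkled edges gives $\E\Var(h\mid H)\lesssim t\,\cE(h,h)$. Conditioning on $H$ and using Lemma \ref{lem:core},
\[
\frac{|\Cov(h,\1_{A_x})|}{\P(A_x)}\lesssim\Big(\frac{tR}{\P(A_x)}\Big)^{1/2}+o(1).
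\]
If $t>1/2$, the same bound follows from $\Var h\le\cE(h,h)$. By \eqref{eq:Rorder}, $tR/\P(A_x)\lesssim K^{21}e^{-\Lambda/2}\to0$.
\end{proof}

\subsection{Short times: comparison with the walk}

\begin{proof}[Proof of Proposition \ref{prop:lower} in the main case]
Fix $M\ge1$ and $\eta\in(0,1)$. Define $\cE_J$ like $\cE$, but count $e$ only when it joins two components of $\omega\setminus e$, at least one of which has at most $J$ vertices. This is a non-negative form, and $\cE_J(h,h)\le\cE(h,h)$.

Put $\bar h(x)=\E_xh=\E[hn_x]/\pi_x$. If $l\pm J\in\cW$, then separating the terms $h(\omega\cup e)$ and $h(\omega\setminus e)$ gives
\[
\cE_J(h,N_l)=\sum_{i\le J}\Big(\pi_{l+i-1}\E_{l+i-1}[h\,\mathsf d_i]-\pi_{l-i}\E_{l-i}[h\,\mathsf u_i]\Big).
\]
We apply Lemma \ref{lem:rates}, and then replace each $\pi_x/\pi_l$ by $e^{-\theta(x-l)}$. By Lemma \ref{lem:static}(a), the replacement costs
\[
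O_M\Big(\sum_{i\le J}ki^{-1/2}\big(\theta iK^{-3/4}+\sqrt{i/k}\big)\Big)=O_M(vK^{-1/2}).
\]
We conclude that
\begin{equation}\label{eq:flux}
\frac{\cE_J(h,N_l)}{\pi_l}=k\sum_x\gamma(x)\bar h(l+x)+O_M(vK^{-1/4}),\qquad\gamma(x)=-e^{-\theta x}\cG\1_{[0,\infty)}(x).
\end{equation}
By reversibility, $\sum_x\gamma(x)=0$.

Let $r_0=\lfloor\eta/\theta\rfloor$. Our test function $\Psi$ is the average over $r=0,\dots,r_0$ of
\[
\Psi_r=\sum_{i=0}^m\P(S=i)\,e^{\theta i}\,\frac{\pi_k}{\pi_{k+r-i}}\,N_{k+r-i}.
\]
The coefficient of $N_{k+r-i}$ is $(1+o(1))e^{\theta r}\P(S=i)$. So Lemma \ref{lem:cap}, Lemma \ref{lem:static}(a) and the first claim of Lemma \ref{lem:rates} give $\cE_J(\Psi_r,\Psi_r)\le(e^{\theta r}+o(1))k\pi_k\capa$. By convexity,
\begin{equation}\label{eq:energy}
\cE_J(\Psi,\Psi)\le(e^\eta+o(1))\,k\pi_k\capa .
\end{equation}

Next we compute $\cE_J(h,\Psi)$. Put $\psi^-=\psi\wedge\psi(-m-1)$, so that $\P(-x\le S\le m)=\psi(x)-\psi^-(x)$. Then
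\[
\sum_{i\le m}\P(S=i)e^{\theta i}\gamma(x+i)=\big(-e^{-\theta x}\cG\psi(x)\big)-\big(-e^{-\theta x}\cG\psi^-(x)\big).
\]
Both brackets are non-negative, since $\psi$ and $\psi^-$ are superharmonic. They are supported on $[0,J)$ and within distance $J$ of $-m-1$, respectively. Both have total mass $\capa$, since $\sum\gamma=0$. Let $g^+$ and $g^-$ be the averages of their translates to the right by $0,\dots,r_0$. As $\P(S\ge i)\le e^{-\theta i}$, we have $\sum_{i\le m}\P(S=i)e^{\theta i}\le1+\theta m=o(K^{1/4})$. Thus \eqref{eq:flux} gives
\[
\cE_J(h,\Psi)=k\pi_k\sum_x\big(g^+(x)-g^-(x)\big)\bar h(k+x)+o(R).
\]

On its support, $g^+(x)\le\theta\,\capa/\eta\lesssim_{\eta,M}\capa\,\pi_{k+x}/\E N_k$. Since $\E[(1-h)N_k]=o(\E N_k)$, we get $\sum_xg^+(x)\bar h(k+x)\sim\capa$.

For $g^-$, put $u(x)=e^{\theta x}g^-(x)$. By Lemma \ref{lem:static}(a) and summation by parts,
\[
\sum_xg^-(x)\big(\bar h(k+x)-\E h\big)=\frac1{\pi_k}\sum_x\big(u(x)-u(x-1)\big)\Cov(h,N_{k+x})+o(\capa).
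\]
Only $x\in[-2m,-m/2]$ contribute, and there the covariance is $o(\pi_ke^{-\theta x}/\theta)$ by Lemma \ref{lem:cov}. Because of the averaging, $\sum_xe^{-\theta x}|u(x)-u(x-1)|\le3\theta\,\capa/\eta$. So the right-hand side is $o(\capa)$.

Altogether $\cE_J(h,\Psi)=k\pi_k\capa(1-\E h+o(1))$. By the Cauchy--Schwarz inequality and \eqref{eq:energy},
\[
\cE(h,h)\ge e^{-\eta}k\pi_k\capa\big((1-\E h)^2-o(1)\big).
\]
Now use \eqref{eq:Rorder}, and let $\eta\to0$ and $M\to\infty$.
\end{proof}

\subsection{Completing the proof for almost spanning components}\label{sec:mu0}

\begin{proof}[Proof of Proposition \ref{prop:lower} when $\mu\to0$]
Here $k\sim n$ and $\sigma\sim\nu$ uniformly, so $R\sim k\nu\pi_k$. Fix $j\ge1$; constants may depend on $j$. For $x$ between $x_0=k-j-\lceil\log n\rceil$ and $k-j$, let $Z_x=n_xn_j$ and $\Q_{x,j}f=\E[Z_xf]/\E Z_x$. Under $\Q_{x,j}$, the graph consists of components of sizes $x$ and $j$ together with an independent $\ER(n-x-j,p)$. Reversibility and Lemma \ref{lem:bridge}(b) give
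\[
pxj\,\E Z_x=q\pi_{x+j}\E_{x+j}D_j\sim ka_j(\nu)\pi_{x+j}.
\]
The edges joining components of sizes $k-j$ and $j$ therefore contribute at least $(1+o(1))k\pi_ka_j(\nu)(1-\Q_{k-j,j}h)^2$ to $\cE(h,h)$. Since $\sum_ja_j(\nu)=\nu$ with uniformly small tails, it suffices to prove that $\Q_{k-j,j}h=\E h+o(1)$.

As $Z_x\le n-x=o(n)$, we have $r_x:=\E Z_x^2/(\E Z_x)^2=o(1/\pi_{x+j})$. Let $\sum'_e$ run over the $D_1$ pendant edges of the largest component, and put $n_1'=n_1-\1_{\{j=1\}}$. By reversibility,
\[
q\,\E\Big[Z_x\sum\nolimits'_eh(\omega\setminus e)\Big]=p(x-1)\E[Z_{x-1}n_1'h].
\]
Divide this by the same identity with $h\equiv1$. Under $\Q_{x,j}$, $D_1$ has mean of order $n$ and variance $O(n)$ by Lemma \ref{lem:bridge}. Under $\Q_{x-1,j}$, $n_1'$ counts the isolated vertices of $\ER(l,p)$ with $1\le l=o(n)$, so it has mean $\sim l$ and variance $O(l^2/n)$. Moreover $\E[Z_x\sum'_e|D_eh|]\lesssim(n\,\E Z_x^2\,\cE(h,h))^{1/2}$. Hence
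\[
|\Q_{x,j}h-\Q_{x-1,j}h|\lesssim n^{-1/2}+(r_xR/n)^{1/2}=n^{-1/2}+o\big((\pi_k/\pi_{x+j})^{1/2}\big).
\]
By \eqref{eq:steep}, these bounds sum to $o(1)$ over $x_0<x\le k-j$. Finally, again by \eqref{eq:steep},
\[
|\Q_{x_0,j}h-\E h|^2\le r_{x_0}\Var h\lesssim n\pi_k/\pi_{x_0+j}\to0.\qedhere
\]
\end{proof}

\section{An upper bound on the rate, and the exponential law}

\begin{proposition}\label{prop:upper}
For every $\eta>0$ there is a function $f$ with values in $[0,1]$ such that $f=1$ on $A_k$, $\E f\lesssim_\eta\P(A_k)$, and $\cE(f,f)\le(1+\eta+o(1))R$.
\end{proposition}

\begin{proof}
If $\mu\to0$, take $f=\1_{A_k}$. Then $\cE(f,f)\le\sum_{x\ge k}\pi_x\E_xD_{\ge1}\sim k\nu\pi_k\sim R$.

In the main case, take $\eta<1$ and let $\phi(x)$ be the average of $(\psi(x-k+r)-\eta)_+/(1-\eta)$ over $r=0,\dots,\lfloor\eta/\theta\rfloor$. This function is non-decreasing and $(\theta/\eta)$-Lipschitz. It equals $1$ for $x\ge k$ and vanishes for $x\le k-C_\eta/\theta$, where $C_\eta$ does not depend on $M$. Put $f=\phi(|L_n|)$. The bound on $\E f$ follows from Lemma \ref{lem:static}, and
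\[
\cE(f,f)\le\sum_x\pi_x\sum_j\E_xD_j\,\big(\phi(x)-\phi(x-j)\big)^2 .
\]
As in \eqref{eq:energy}, the terms with $j\le J$ contribute at most $(e^\eta(1-\eta)^{-2}+o(1))k\pi_k\capa$. By Lemma \ref{lem:bridge}(a), Lemma \ref{lem:static}(b) and \eqref{eq:tail}, the others contribute
\[
O_\eta\Big(\frac{k\pi_k}\theta\cdot M^{-1/2}\frac{\theta^2}{\eps^3}\Big)=O_\eta(M^{-1/2}R).
\]
Take $M$ large and rename $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for the second case of (ii)]
Fix $u>0$, let $s=uR$, and take $h$ as in \eqref{eq:dir}. By Proposition \ref{prop:lower},
\begin{equation}\label{eq:laplace}
u\,\E h\,(1-\E h)\ge u(\E h-\E h^2)\ge\cE(h,h)/R\ge(1-\E h)^2-o(1).
\end{equation}
So $\liminf\E h\ge1/(1+u)$. Using the test function $(1+uf)/(1+u)$ in \eqref{eq:dir}, with $f$ from Proposition \ref{prop:upper}, gives the reverse inequality. Thus $\E e^{-uR\tau}\to1/(1+u)$, which is the exponential limit law.

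This proves (i) unless $RT\to0$. In that case put $F(t)=\P(\tau\le t)$, which is concave. For fixed $u,\eta>0$ and large $n$, we have $F(uT)\ge(uRT/\eta)F(\eta/R)$. Letting $\eta\to0$ gives $\liminf F(uT)/(RT)\ge u$. On the other hand, \eqref{eq:dir} with $s=1/T$ gives
\[
\int_0^\infty e^{-u}F(uT)\,du\le T\cE(f,f)+\E f^2\le(1+\eta+o(1))RT,
\]
because $\P(A_k)=o(RT)$. Since $F$ is increasing and $\int_0^\infty ue^{-u}du=1$, Fatou's lemma forces $F(T)\sim RT$.

Part (ii) follows from (i) when $RT$ is bounded. When $RT\ge1$, log-convexity gives
\[
\lambda T\le-\log\P(\tau>T)\le-RT\log\P(\tau>1/R)\sim RT .
\]
So it remains to show that $\lambda\ge(1-o(1))R$. Suppose that $R\to0$; we may assume $\lambda\le R$. A non-negative principal eigenfunction $\phi$ with $\E\phi=1$ satisfies $\Var\phi\le\lambda\E\phi^2$, so $\phi\to1$ in $L^2$. Started from the density $\phi$, the time $\tau$ is exponential with rate $\lambda$. With $s=R$ we therefore get $\lambda/(R+\lambda)=\E[\phi h]\to1/2$.
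\end{proof}

\section{The probability of seeing no exceptional time}

Throughout this section $p=1/n$. By \eqref{eq:pi} for $x\le n^{2/3}$, and by \eqref{eq:ratio} and $\theta_x\gtrsim x^2/n^2$ for larger $x$,
\begin{equation}\label{eq:crittail}
\pi_x\lesssim nx^{-5/2}e^{-cx^3/n^2}.
\end{equation}
In particular $R\to0$ if $k\gg n^{2/3}\log^{1/3}n$. So we may assume that $k\asymp n^{2/3}\log^{1/3}n$, and we allow constants to depend on the bounds for this ratio. Then
\[
K\asymp\log n,\qquad\theta=n^{-2/3+o(1)},\qquad n^{-C}\le\P(A_k)\le n^{-c},\qquad R=n^{1/3+o(1)}\P(A_k).
\]
Fix $\gamma>0$ so small that $t_0=n^{-1/3+\gamma}$ satisfies $t_0\to0$ and $Rt_0\to0$.

Instead of killing the process on $A_k$, we kill it at the finite rate
\[
V=V_0\min\{1,K\theta(|L_n|-k)_+\},\qquad V_0=K^2/\eps=n^{1/3+o(1)} .
\]
The advantage is that $D_eV$ has a small \emph{increasing} majorant. For $e=uv$, let $\C_u,\C_v$ be the components of $u,v$ in $\omega\setminus e$. Then
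\[
0\le D_eV\le F_e:=V_0\min\{1,K\theta|\C_u|,K\theta|\C_v|\}\,\1_{\{|\C_u\cup\C_v|\ge k\}} .
\]
Put $\cJ(t)=p\sum_e\E[F_e\,P_tF_e]$. By reversibility this is non-increasing in $t$.

\subsection{A two-time estimate}

\begin{lemma}\label{lem:two}
There is $c>0$ such that $\cJ(t)\le n^{-c}R\,t^{-2}$ for all large $n$ and $t_0\le t\le1/2$.
\end{lemma}

\begin{proof}
Call an event negligible if its probability is smaller than every power of $n$. Such events may be ignored, because all our variables are polynomially bounded and $R\ge n^{-C}$. Let $\cS(G)=\sum_\C|\C|^2$. By \eqref{eq:neg} and \eqref{eq:crittail},
\[
\E e^{n^{-4/3}\cS}\le\exp\Big(\sum_x\pi_x\big(e^{n^{-4/3}x^2}-1\big)\Big)=O(1).
\]
So $\{\cS>n^{4/3}\log^2n\}$ is negligible.

\emph{One time.} Let $A'$ be the event that the two largest components have total size at least $k$, and let $a=\lceil\sqrt k/K\rceil$. A component of size at least $1/\theta$ contains a mark with probability $n^{-o(1)}$. By Lemma \ref{lem:mark},
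\[
\P(A')\le\P(A_{k-1/\theta})+n^{o(1)}\P(Y_a\ge k)\le n^{o(1)}\P(A_k).
\]
Since $F_e$ does not depend on the state of $e$, we have $\E F_e=q^{-1}\E[F_e;e\notin\omega]$. When $e\notin\omega$, we have $F_e\le2V_0K\theta|\C_u||\C_v|\1_{A'}/k$. Therefore
\begin{equation}\label{eq:one}
p\sum_e\E F_e\le n^{-2+o(1)}\E[\cS^2;A']\le n^{2/3+o(1)}\P(A_k).
\end{equation}

\emph{The core.} By \cite[Observation 2.1]{LP}, $G_0$ and $G_t$ can be obtained from an Erd\H os--R\'enyi core $H$ by two independent sprinklings, each with edge probability $p_1=(1-e^{-t})p\le t/n$. The core has edge probability $e^{-t}/n+O(n^{-2})$, and
\[
\cJ(t)=p\sum_e\E\big[\E[F_e\mid H]^2\big].
\]
By \eqref{eq:lambda}, outside a negligible event, all clusters have size at most $w=t^{-2}\log^2n$. Next apply Lemma \ref{lem:core} with $\lceil k/8\rceil$ in place of both $k$ and $x$. The core in that lemma is denser than $H$, so it can be inserted as an intermediate stage of the sprinkling. Hence $\P(A_{k/8}\mid H)\le n^{-c}$ outside a negligible event.

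\emph{Endpoints in the same cluster.} For such $e=uv$, $F_e$ vanishes unless $u$ lies in a component of size at least $k$. These pairs contribute at most
\[
pV_0^2\,w\,n^{-c}\sum_{x\ge k}x\pi_x\le n^{-c+o(1)}R\,t^{-2}.
\]

\emph{Endpoints in different clusters.} Let $G'$ be $G_0$ with the clusters of $u$ and $v$ deleted. Condition on $H$ and $G'$; we may assume $\cS(G')\le n^{4/3}\log^2n$. Let $X_u$ be the size of the cluster of $u$, plus the total size of the components of $G'$ adjacent to it. Define $X_v$ similarly. These two variables are conditionally independent. With $\delta=n^{-1/3}/t\le n^{-\gamma}$, their means are at most $w+p_1w\,\cS(G')\le n^{o(1)}\delta k$.

The two clusters are connected in $G_0$ with probability at most $p_1w^2+(p_1w)^2\cS(G')\le n^{o(1)}\delta^2$. If they are not, then $F_e\le2V_0K\theta X_uX_v/k$. So $\E[F_e\mid H,G']\le n^{o(1)}V_0\delta^2$.

If $G'$ has no component of size at least $k/8$, we can do better. Then $X_u+X_v$ is a sum of independent terms, each at most $k/8$, and Chernoff's bound gives $\P(X_u+X_v\ge k\mid H,G')\le n^{o(1)}\delta^4$. Thus, outside a negligible event,
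\[
\E[F_e\mid H]\le n^{o(1)}V_0\big(\delta^2\,\P(A_{k/8}\mid H)+\delta^4\big)\le n^{-1/3-c'}t^{-2}
\]
for some $c'>0$. Multiplying by \eqref{eq:one} completes the proof.
\end{proof}

\subsection{The principal eigenvalue}

\begin{proof}[Proof of the second case of Theorem \ref{thm:main}(ii)]
Let $\lambda_V$ be the smallest eigenvalue of $V-\cL$, with eigenfunction $\phi>0$ normalised by $\E\phi=1$. Since $V=0$ off $A_k$, we have $\lambda_V\le\lambda$. It suffices to show that $\lambda_V\ge(1-o(1))R$, and we may assume $\lambda_V\le R$.

Let $\tau_V$ be the killing time and $h(\omega)=\E[e^{-R\tau_V}\mid G_0=\omega]$. Then $(R-\cL+V)h=V$, which implies
\[
\cE(h,h)+\E[V(1-h)^2]=R(\E h-\E h^2).
\]
We have $R=o(V_0\P(A_k))$, and $\P(V=V_0\mid A_k)\to1$ by Lemma \ref{lem:static}. So $\E[1-h\mid A_k]\to0$, and Proposition \ref{prop:lower} applies. As in \eqref{eq:laplace}, $\liminf\E h\ge1/2$.

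Since $\phi\le e^{\lambda_Vt_0}P_{t_0}\phi$ and $\E P_{t_0}\phi=1$, we have $\E|P_{t_0}\phi-\phi|\le2Rt_0\to0$. Hence
\begin{equation}\label{eq:eig}
\frac{\lambda_V}{R+\lambda_V}=\E[\phi h]=\E h+\Cov(\phi,P_{t_0}h)+o(1).
\end{equation}
It remains to show that the covariance tends to zero. As $D_eP_t=e^{-t}P_tD_e$,
\begin{equation}\label{eq:covform}
\Cov(\phi,P_{t_0}h)=pq\int_{t_0}^\infty e^{-t}\sum_e\E[D_e\phi\;P_tD_eh]\,dt .
\end{equation}
Run the dynamics from $\omega\cup e$ and $\omega\setminus e$ with the same updates. The two killing rates differ by at most $F_e(G_s)$, and they agree after the first update time $T_e$ of $e$. Therefore
\begin{equation}\label{eq:Dh}
|P_tD_eh|\le U:=\int_0^\infty e^{-Rs}P_{t+s}F_e\,ds .
\end{equation}
The function $U$ is increasing and does not depend on the state of $e$. We claim that
\begin{equation}\label{eq:janson}
\E\big[|D_e\phi|\,U\big]\le2\int_0^\infty e^{-s/2}\,\E[U\,P_sF_e]\,ds .
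\end{equation}

To prove this, let $Z=\exp(-\int_0^rV(G_s)\,ds)$ and $\phi_r(\omega)=\E[Z\mid G_0=\omega]$. By the Perron--Frobenius theorem, $\phi_r/\E Z\to\phi$ as $r\to\infty$ with $n$ fixed. Let $Z^0$ be the value of $Z$ when $e$ is started absent. The coupling gives
\[
\E\big[|D_e\phi_r|\,U\big]\le\int_0^\infty\E\big[Z^0\1_{\{T_e>s\}}F_e(G_s)U(G_0)\big]\,ds .
\]
Condition on the updates of $e$. The trajectories of the other edges are independent, and their finite-dimensional laws satisfy the FKG lattice condition. As functions of these trajectories, $Z^0$ is decreasing and $F_e(G_s)U(G_0)$ is increasing. So the integrand is at most $\E[Z^0;T_e>s]\,\E[UP_sF_e]$.

The updates that insert $e$ and those that delete it form independent Poisson processes of rates $p$ and $q$. If there is no insertion before time $s$, then $Z^0$ does not depend on the deletions before time $s$. Hence $\E[Z^0;T_e>s]\le e^{-qs}\E Z^0\le q^{-1}e^{-qs}\E Z$. Dividing by $\E Z$ and letting $r\to\infty$ proves \eqref{eq:janson}.

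Combining \eqref{eq:covform}--\eqref{eq:janson} with the monotonicity of $\cJ$ and Lemma \ref{lem:two},
\[
|\Cov(\phi,P_{t_0}h)|\le\frac2R\int_{t_0}^\infty\!\!\int_0^\infty e^{-t-s/2}\cJ(t+s)\,ds\,dt\le\frac2R\int_{t_0}^\infty te^{-t/2}\cJ(t)\,dt\lesssim n^{-c}\log n .
\]
By \eqref{eq:eig}, $\lambda_V\ge(1-o(1))R$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:crit}}\label{sec:const}

Let $p=1/n$ and $n^{2/3}\ll k\ll n$, and put $d=k/(2n)$. Then $1-\nu\sim d$, $1-\mu\sim2d$ and $\theta\sim3d^2/2$. The tree function $\mathsf T(y)=\sum_jj^{j-1}y^j/j!$ satisfies $1-\mathsf T(e^{-1-s})\sim\sqrt{2s}$ as $s\to0$ with $\operatorname{Re}s>0$. Expanding the square in \eqref{eq:kappa} gives
\[
\sigma(\zeta)=\mu+\nu-2\operatorname{Re}\mathsf T(\nu e^{-\nu}\zeta).
\]
Substitute $u=\theta x/2$. For fixed $x$, we have $\nu e^{-\nu}\zeta=e^{-1-s}$ with $2s\sim d^2(5-3ix)/2$. Hence
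\[
\frac{\sigma(\zeta)}d\longrightarrow2\operatorname{Re}\sqrt{\frac{5-3ix}2}-3=\sqrt{5+\sqrt{25+9x^2}}-3 .
\]
By Lemma \ref{lem:symbol}, $1\lesssim\sigma/d\lesssim1+x^2$. The Poisson kernel in \eqref{eq:kappa} converges to $dx/(\pi(1+x^2))$, and is bounded by a constant multiple of it. So $\kappa\sim\kappa_*d$ by dominated convergence.

Stirling's formula gives $\P(\mathrm{Bin}(n,1-q^k)=k)\sim(2\pi k)^{-1/2}e^{-n\Phi(k/n)}$; replacing $\rho$ by $1/n$ here changes the exponent by $O(k^2/n^2)$. Substituting into \eqref{eq:Rexplicit} proves \eqref{eq:Rcrit}.

Finally take $k=\lfloor\beta n^{2/3}\log^{1/3}n\rfloor+1$. Then $n\Phi(k/n)=\frac18\beta^3\log n+o(1)$, so
\[
R\sim c_*\beta^{1/2}n^{1/3-\beta^3/8}\log^{1/6}n .
\]
Since $k\kappa\to\infty$, Theorem \ref{thm:crit} is Theorem \ref{thm:main}(ii) with $T=1$. \qed

\end{document}
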